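# Nonlinear Dirichlet problems of any order in arbitrary perforated domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the form of the limit of Dirichlet problems for monotone elliptic systems of order $2m$ along an arbitrary sequence of open sets. Nothing is assumed about the holes, the order, the dimension or the exponent $1<p<\infty$, and monotonicity need not be strict. Along a subsequence, the limit problem has the same principal part and a local additional term. This term is given by a measure and by a maximal monotone operator acting on Taylor polynomials of degree less than $m$. Derivatives of the solution can enter it, but only on a Lebesgue null set on which the Dirichlet condition persists. The proof rests on a theorem on partitions of unity which extends the spectral synthesis theorem of Hedberg and Wolff.

## Introduction

Let $\Omega_s$, $s=1,2,\dots$, be open subsets of a bounded open set $\Omega\subset\mathbb R^n$. We consider the problems
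$$(-1)^m\operatorname{div}^m a(x,D^mu_s)=f_s\quad\text{in }\Omega_s,\tag{0.1}$$
$$u_s-g\in W^{m,p}_0(\Omega_s;\mathbb R^N),\tag{0.2}$$
where $a(x,\cdot)$ is monotone and has growth $p-1$. If $f_s$ converges, the solutions are bounded in $W^{m,p}$. The question is which problem their weak limits solve.

For $m=1$ the holes may leave behind an additional term of order zero [5, 17]. Dal Maso and Mosco [8] showed that, for the Laplacian and arbitrary $\Omega_s$, this term is always given by a measure. Their result was extended to convex homogeneous energies in [7], and to strongly monotone equations and systems in [9, 4]. Dal Maso and Skrypnik [11] replaced strong monotonicity by plain monotonicity, for scalar equations with $2\le p<n$. They assumed that the capacity of the holes in a cube is bounded by a multiple of its volume, and that certain capacity densities converge.

Much less is known for $m\ge2$. Linear equations were treated in [15, 17] under hypotheses on the asymptotic behaviour of the holes, and $G$-convergence of nonlinear operators was studied in [16]. See also [10] for biharmonic obstacle problems and [6] for fourth order problems which split into second order ones. We know of no published description of the limit of (0.1), (0.2) for arbitrary $\Omega_s$. Truncations and maximum principles are not available. Moreover, a term of order zero no longer suffices (Remark 1.6), and each derivative that may appear has its own class of exceptional sets.

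We give such a description for all $m,n,N,p$. Theorem 1.2 identifies the space of weak limits of admissible functions by pointwise conditions. Theorem 1.3 gives the limit problem and shows that its solutions are exactly the limits of solutions.

The main tool is the Partition Theorem (Theorem 1.1). For a single function it is the spectral synthesis theorem of Hedberg and Wolff [13, 14], in the multiplicative form due to Netrusov [18]; see [1, Chapters 9 and 10]. Building cut-off functions scale by scale is in the spirit of Netrusov's proof. Gluing different functions near different points goes back to Whitney's theorem on closed ideals [20]. In Section 5 we combine the Partition Theorem with Lipschitz truncation and, as in [11], with Minty's monotonicity argument.

## 1. Statement of the results

Let $m,n,N\ge1$ and $1<p<\infty$. Put
$$W^{m,p}=W^{m,p}(\mathbb R^n;\mathbb R^N),\qquad X=W_0^{m,p}(\Omega;\mathbb R^N),\qquad X_s=W_0^{m,p}(\Omega_s;\mathbb R^N).$$
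Elements of $X$ and $X_s$ are extended by zero. We denote by $\mathbb M$ the Euclidean space in which $D^mu$ takes its values.

**Condition A.1.** *The function $a:\Omega\times\mathbb M\to\mathbb M$ is measurable in $x$ and continuous in $\xi$.*

**Condition A.2.** *There are $c_1,c_2>0$ and $0\le h_0\in L^1(\Omega)$ such that, for all $x,\xi,\eta$,*
$$(a(x,\xi)-a(x,\eta))\cdot(\xi-\eta)\ge0,\tag{1.1}$$
$$a(x,\xi)\cdot\xi\ge c_1|\xi|^p-h_0(x),\qquad |a(x,\xi)|^{p'}\le c_2|\xi|^p+h_0(x).\tag{1.2}$$

Given $g\in W^{m,p}$ and $f_s\in X^*$, a solution of (0.1), (0.2) is a function $u_s\in g+X_s$ with
$$\int_\Omega a(x,D^mu_s)\cdot D^mz\,dx=\langle f_s,z\rangle\qquad\text{for all }z\in X_s.\tag{1.3}$$
Solutions exist by the Browder–Minty theorem.

For $\kappa\ge1$ let $\operatorname{cap}_\kappa$ be the Bessel capacity associated with $W^{\kappa,p}(\mathbb R^n)$, and let $\operatorname{cap}_0$ be Lebesgue measure. Let $\mathcal J_k$ be the Euclidean space of $\mathbb R^N$-valued polynomials of degree at most $k$. For $w\in W^{m,p}$ and $0\le k\le m$, the jet $j^kw(x)\in\mathcal J_k$ is the polynomial
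$$y\mapsto\sum_{|\alpha|\le k}D^\alpha w(x)\,y^\alpha/\alpha!.$$
It is defined when $x$ is a Lebesgue point of all these derivatives, which is the case $\operatorname{cap}_{m-k}$-quasi everywhere (q.e.).

**Theorem 1.1 (Partition Theorem).** *Let $K\subset\mathbb R^n$ be compact. Let $\mathcal F$ be a family of pairs $(O,w)$, where the sets $O$ are open and cover $K$, and the functions $w$ lie in the linear span of a countable subset of $W^{m,p}$. Assume that, for each $k=0,\dots,m$ and for $\operatorname{cap}_{m-k}$-q.e. $x\in K$, there is $(O,w)\in\mathcal F$ with $x\in O$ and $j^kw(x)=0$.*

*Then for every $\varepsilon>0$ there are finitely many $(O_i,w_i)\in\mathcal F$ and nonnegative $\theta_i\in C_0^\infty(O_i)$ such that $\sum\theta_i\le1$ everywhere, $\sum\theta_i=1$ near $K$, and*
$$\Big\|\sum\theta_iw_i\Big\|_{W^{m,p}}<\varepsilon .$$

A *jet structure* consists of a finite Borel measure $\mu$ on $\overline\Omega$, a Borel function $k:\overline\Omega\to\{0,\dots,m-1\}$, subspaces $L(x)\subset\mathcal J_{k(x)}$, and seminorms $|\cdot|_x$ on $L(x)$. The subspaces and seminorms are Borel in $x$, and we require, for $0\le l\le m-1$, that
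$$\mu(E\cap\{k\ge l\})=0\quad\text{whenever }\operatorname{cap}_{m-l}(E)=0.\tag{1.4}$$
Then $Jv(x)=j^{k(x)}v(x)$ is defined $\mu$-a.e. for every $v\in X$, and we put
$$V=\Big\{v\in X:\ Jv(x)\in L(x)\ \ \mu\text{-a.e.},\ \ \int|Jv|_x^p\,d\mu<\infty\Big\}.\tag{1.5}$$

**Theorem 1.2.** *For every sequence $\Omega_s$ there are a subsequence, not relabelled, and a jet structure with the following properties.*

(a) *If $v_s\in X_s$ and $v_s\rightharpoonup v$ along some subsequence, then $v\in V$ and, along that subsequence,*
$$\int|Jv|_x^p\,d\mu\le\liminf\int|D^m(v_s-v)|^p\,dx.$$

(b) *For every $v\in V$ there are $v_s\in X_s$ with $v_s\rightharpoonup v$ and $\int|D^m(v_s-v)|^pdx\to\int|Jv|_x^p\,d\mu$.*

(c) *There are disjoint Borel sets $\Omega^+$ and $\Sigma$, with $|\Sigma|=0$, such that: on $\Omega^+$ we have $k(x)=0$ and $L(x)=\mathbb R^N$; on $\Sigma$ all polynomials in $L(x)$ vanish at the origin; elsewhere $L(x)=\{0\}$.*

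Our main result is the following.

**Theorem 1.3.** *Assume A.1 and A.2. There are a further subsequence and maximal monotone operators $B(x,\cdot)$ on $L(x)$, defined for $\mu$-a.e. $x$, Borel in $x$ and with nonempty values, such that*
$$|\zeta|_x^p\le C\,\beta\cdot\zeta,\qquad|\beta\cdot\eta|\le C|\zeta|_x^{p-1}|\eta|_x\tag{1.6}$$
*for $\zeta,\eta\in L(x)$ and $\beta\in B(x,\zeta)$, with $C=C(p,c_1,c_2)$. For all $g\in W^{m,p}$ and $f\in X^*$ they have the following properties.*

(a) *Let $f_s\to f$ in $X^*$, and let $u_s$ solve (0.1), (0.2). If $u_s\rightharpoonup u$ along some subsequence, then along it $a(x,D^mu_s)\rightharpoonup a(x,D^mu)$ in $L^{p'}(\Omega)$, and $u$ solves the limit problem*
$$u-g\in V,\qquad\beta(x)\in B\big(x,J(u-g)(x)\big)\quad\mu\text{-a.e.},\tag{1.7}$$
$$\int_\Omega a(x,D^mu)\cdot D^mz\,dx+\int\beta\cdot Jz\,d\mu=\langle f,z\rangle\quad\text{for all }z\in V,\tag{1.8}$$
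*for some Borel function $\beta$.*

(b) *Conversely, every solution of (1.7), (1.8) is the weak limit of solutions of (0.1), (0.2) for suitable $f_s\to f$.*

(c) *If $a$ is strictly monotone, the limit problem has a unique solution $u$. In (a) the whole sequence then converges to $u$, and $D^mu_s\to D^mu$ in measure.*

(d) *If $p=2$ and $a(x,\cdot)$ is linear, then $B(x,\cdot)$ is linear. If in addition $a(x,\cdot)$ is symmetric, so is $B(x,\cdot)$.*

**Remark 1.4.** For $m=1$ we have $k\equiv0$, and the additional term is $B(x,u-g)\mu$. The operators of [11] satisfy A.1 and A.2, and Conditions B and C of that paper are not needed here. Unlike [11], we do not give a formula for the additional term through capacities of cubes.

**Remark 1.5.** For the clamped plate ($m=p=2$, $N=1$, $a(x,\xi)=\xi$, $g=0$), the left-hand side of (1.8) is
$$\int_\Omega D^2u\cdot D^2z\,dx+\int_{\Omega^+}b\,uz\,d\mu+\int_\Sigma B\nabla u\cdot\nabla z\,d\mu ,$$
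with $b(x)\ge0$ and $B(x)$ symmetric and nonnegative. The functions in $V$ vanish $\mu$-a.e. outside $\Omega^+$.

**Remark 1.6.** Derivatives of order $m-1$ do occur. Let $n=3$, $p=2$, $N=1$, $m\ge2$, $\Omega=(-1,1)^3$ and $\Pi=\{x_3=0\}$. Remove from $\Omega$ the closed balls of radius $s^{-2}$ centred at the points of $s^{-1}\mathbb Z^2\times\{0\}$, and call their union $T_s$. Let $v=x_3^{m-1}\varphi$ with $\varphi\in C_0^\infty(\Omega)$.

Cutting $v$ off in the doubled balls gives a bounded sequence in $X_s$ which converges weakly to $v$. Hence $v\in V$, and by Lemma 4.2 the measure $|Jv|_x^2\mu$ is carried by $\Pi$.

For any $v_s\in X_s$ with $v_s\rightharpoonup v$, put $y_s=\partial_3^{m-1}(v_s-v)$. On $T_s$ we have $y_s=-\partial_3^{m-1}v$. The Sobolev–Poincaré inequality in cubes of side $1/s$ gives
$$c\int_\Pi\varphi^2+o(1)\le s^4\int_{T_s}y_s^2\le C\|\nabla y_s\|_2^2+Cs\int_{\{|x_3|<1/s\}}y_s^2 .$$
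The last term is at most $C\|y_s\|_2\|\nabla y_s\|_2\to0$. Thus $\int_\Pi|Jv|_x^2\,d\mu\ge c\int_\Pi\varphi^2$, although $j^{m-2}v=0$ on $\Pi$.

## 2. Estimates for averages over dyadic cubes

Let $G_\kappa$ be the Bessel kernel of integer order $\kappa\ge1$. We use four known facts. The first three are in [1, Chapters 1, 2, 6], and the last is in [2, Lemme 4.2].

* **(P1)** Convolution with $G_\kappa$ maps $L^p$ isomorphically onto $W^{\kappa,p}$. The function $G_\kappa*\gamma$ has Lebesgue points $\operatorname{cap}_\kappa$-q.e., with values given by the integral. A sequence converging in $W^{\kappa,p}$ has a subsequence converging q.e.
* **(P2)** We have $\operatorname{cap}_\kappa(E)=0$ if and only if $G_\kappa*\gamma=\infty$ on $E$ for some $0\le\gamma\in L^p$. In that case $\operatorname{cap}_{\kappa-1}(E)=0$, and $E$ is empty if $\kappa p>n$.
* **(P3)** A Borel set of positive capacity carries a nonzero finite measure which vanishes on sets of zero capacity.
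* **(P4)** A finite measure which vanishes on $\operatorname{cap}_\kappa$-null sets is the limit of an increasing sequence of measures $\mu'$ with $G_\kappa*\mu'\in L^{p'}$.

Fix $1\le r<p<q<\infty$ with $1/r-1/q\le1/n$. By a cube we mean a half-open dyadic cube $Q$ of side $\ell(Q)\le1$. We write $Q^*$ for the concentric open cube of triple side, $Q_i(x)$ for the cube of side $2^{-i}$ containing $x$, and $M$ for the maximal operator. Put
$$\langle F\rangle_{Q,t}=\Big(\frac1{|Q^*|}\int_{Q^*}|F|^t\Big)^{1/t},\qquad R_Q(w)=\sum_{d=0}^{m-1}\ell(Q)^{d-m}\langle D^dw\rangle_{Q,q}.$$

**Lemma 2.1.** *For any functions $F_Q\ge0$,*
$$\Big\|\sum F_Q1_{Q^*}\Big\|_p\le C\Big\|\sum\langle F_Q\rangle_{Q,q}1_Q\Big\|_p .$$

**Proof.** For $0\le\gamma\in L^{p'}$, Hölder's inequality gives
$$\int_{Q^*}F_Q\gamma\le C\langle F_Q\rangle_{Q,q}\int_Q(M\gamma^{q'})^{1/q'}.$$
Sum over $Q$ and apply the maximal theorem, using $q'<p'$. ∎

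Given $0\le h\in L^p(\mathbb R^n)$, let $\bar h_Q$ be the maximum of $\langle h\rangle_{Q',r}$ over the cubes $Q'\supset Q$. Put $b_Q=\bar h_Q-\bar h_{\hat Q}\ge0$, where $\hat Q$ is the parent of $Q$, and put $b_Q=\bar h_Q$ if $\ell(Q)=1$. Write $b_i(x)=b_{Q_i(x)}$. These sums telescope and $r<p$, so
$$\langle h\rangle_{Q_i(x),r}\le\sum_{l\le i}b_l(x),\qquad\Big\|\sum_Qb_Q1_Q\Big\|_p\le C\|(Mh^r)^{1/r}\|_p\le C\|h\|_p.\tag{2.1}$$
For $0\le k\le m$ define
$$W_k(x)=\sum_{i\ge0}2^{-i(m-k)}b_i(x).$$

**Lemma 2.2.** *Let $\operatorname{cap}_{m-k}(Z_k)=0$ for $0\le k\le m$. There is $0\le h^*\in L^p$ such that, for every $h\in L^p$ with $h\ge h^*$, we have $W_k=\infty$ on $Z_k$ for all $k$.*

**Proof.** Choose open sets $U_l\supset Z_m$ with $|U_l|\le2^{-l}$. If $h\ge\sum_l1_{U_l}$, then $\langle h\rangle_{Q_i(x),r}\to\infty$ on $Z_m$, so $W_m=\infty$ there.

Let $\kappa=m-k\ge1$ and $Z_k\ne\emptyset$. Then $\kappa<n$, so $G_\kappa(x)\le C|x|^{\kappa-n}$. By (2.1),
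$$G_\kappa*h(x)\le C\|h\|_p+C\sum_i2^{-i\kappa}\langle h\rangle_{Q_i(x),r}\le C\|h\|_p+CW_k(x).$$
It suffices to add to $\sum_l1_{U_l}$ the functions given by (P2). ∎

Fix $x$ and $w\in W^{m,p}$, and write $Q_i=Q_i(x)$. Put $A_d(i)=\langle D^dw\rangle_{Q_i,q}$ for $d<m$, and $A_m(i)=\langle D^mw\rangle_{Q_i,r}$.

Let $d<m$. By the Sobolev–Poincaré inequality, $D^dw$ differs from its mean over $Q_i^*$ by at most $C2^{-i}A_{d+1}(i)$ in $L^q$-average. Since $Q_{i+1}^*\subset Q_i^*$, the same quantity bounds the difference of the means over these two cubes. Therefore
$$A_d(i)\le CA_d(0)+C\sum_{l\le i}2^{-l}A_{d+1}(l).\tag{2.2}$$
If $D^dw$ has Lebesgue value zero at $x$, then also
$$A_d(i)\le C\sum_{l\ge i}2^{-l}A_{d+1}(l).\tag{2.3}$$
Iterating (2.3), we see that
$$j^{m-1}w(x)=0\ \text{ and }\ A_m(i)\to0\quad\Longrightarrow\quad R_{Q_i}(w)\to0.\tag{2.4}$$

The next lemma is the key estimate.

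**Lemma 2.3.** *Let $|D^mw|\le\Lambda h$ for some constant $\Lambda$. Let $-1\le k\le m-1$ and $W_{k+1}(x)=\infty$. If $k\ge0$, assume also that $W_k(x)<\infty$ and $j^kw(x)=0$. Then there are numbers $t_i\ge0$ such that*
$$\sum_it_i=\infty,\qquad t_iR_{Q_i(x)}(w)\le b_i(x).$$

**Proof.** Constants may depend on $x,w,\Lambda$. Put
$$\gamma_i=2^{-i(m-k-1)}b_i(x),\qquad S_i=1+\gamma_0+\dots+\gamma_i.$$
Then $S_i\to\infty$, and so $\sum\gamma_i/S_i=\infty$ by the Abel–Dini theorem. Starting from (2.1) and using (2.2), descending induction on $d$ gives
$$A_d(i)\le C\Big(1+\sum_{l\le i}2^{-l(m-d)}b_l(x)\Big)\le C2^{i(d-k-1)}S_i\qquad(k<d\le m).\tag{2.5}$$
If $k=-1$, it follows that $R_{Q_i}(w)\le C2^{im}S_i$, and we take $t_i=\gamma_i/(CS_i)$.

Let $k\ge0$, and put
$$T_i=\sum_{l\ge i}2^{i-l}S_l=2S_i+2\sum_{l>i}2^{i-l}\gamma_l.\tag{2.6}$$
These numbers are finite because $W_k(x)<\infty$, and $2^{-i}T_i$ is nonincreasing. From $A_{k+1}(l)\le CS_l$ and (2.3) we get $A_k(i)\le C2^{-i}T_i$. Descending induction then gives $A_d(i)\le C2^{i(d-k-1)}T_i$ for all $d\le k$. Together with (2.5), this yields
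$$R_{Q_i}(w)\le C2^{i(m-k-1)}T_i .$$
We take $t_i=\gamma_i/(CT_i)$, and it remains to prove that $\sum\gamma_i/T_i=\infty$.

Suppose this series converges. Since $2^{i-l}T_l\le T_i$ for $l>i$, we have for large $i$
$$\sum_{l>i}2^{i-l}\gamma_l\le T_i\sum_{l>i}\gamma_l/T_l\le T_i/4.$$
By (2.6), $T_i\le4S_i$ for large $i$. Then $\sum\gamma_i/S_i$ converges, a contradiction. ∎

## 3. Proof of the Partition Theorem

Let $Z_k\subset K$ be the exceptional set in the hypothesis for the index $k$. Enlarge $Z_m$, keeping it Lebesgue null, so that it contains all the $Z_k$. We also include in it the points of $K$ which fail to be $L^p$-Lebesgue points of $D^mw$ for one of the countably many generators $w$.

Choose $h$ as in Lemma 2.2, so large that each function $w$ of the family satisfies $|D^mw|\le lh$ for some integer $l$. This is possible because there are countably many generators.

Fix $0<\delta<1$. The constants below do not depend on $\delta$. For $l\ge1$ choose an open set $U_l\supset Z_m$ with
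$$\int_{U_l}(lh)^p\,dx\le2^{-l}\delta^p.\tag{3.1}$$

*Step 1. Weights on the cubes.* Call $(O,w)\in\mathcal F$ admissible for $Q$ if, for some $l$, we have $Q^*\subset O\cap U_l$ and $|D^mw|\le lh$. If there is no admissible pair, put $\omega_Q=0$. Otherwise let $2\omega_Q$ be the supremum of those $t\in[0,1]$ for which $tR_Q(w)\le\delta b_Q$ for some admissible pair. Then choose an admissible pair $(O_Q,w_Q)$ with
$$\omega_QR_Q(w_Q)\le\delta b_Q.\tag{3.2}$$

Let $x\in Z_m$, so that $W_m(x)=\infty$. Let $k$ be the largest index with $W_k(x)<\infty$, and let $k=-1$ if there is none. If $k\ge0$, then $x\notin Z_k$, so there is $(O,w)\in\mathcal F$ with $x\in O$ and $j^kw(x)=0$. If $k=-1$, take any pair with $x\in O$. In both cases the pair is admissible for $Q_i(x)$ when $i$ is large. Lemma 2.3 gives $2\omega_{Q_i(x)}\ge\min\{1,\delta t_i\}$ for such $i$. Hence
$$\sum_{Q\ni x}\omega_Q=\infty\qquad\text{for }x\in Z_m.$$

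Next, call a cube $Q$ good if it meets $K$ and there is $(O,w)\in\mathcal F$ with
$$Q^*\subset O,\qquad R_Q(w)+\langle D^mw\rangle_{Q,p}\le\delta.\tag{3.3}$$
By the hypothesis for $k=m$ and by (2.4), the good cubes cover $K\setminus Z_m$. The maximal good cubes are disjoint and lie in a fixed bounded set $K'$. For these cubes we redefine $\omega_Q=1$ and take for $(O_Q,w_Q)$ a pair satisfying (3.3). Now
$$\sum_Q\omega_Q1_Q\ge1\ \text{ on }K,\qquad\sum_Q\omega_QR_Q(w_Q)1_Q\le\delta\Big(\sum_Qb_Q1_Q+1_{K'}\Big).\tag{3.4}$$

*Step 2. The partition of unity.* Choose $\psi_Q\in C_0^\infty(Q^*)$ with $0\le\psi_Q\le1$, $\psi_Q=1$ on $Q$, and $|D^d\psi_Q|\le C\ell(Q)^{-d}$ for $d\le m$. By (3.4) and compactness, there are finitely many cubes with positive weights such that $\sum\omega_Q\psi_Q>1/2$ on $K$. Number them by nonincreasing size, and write $\omega_j,\psi_j,w_j,\ell_j,Q^j$ for the corresponding objects.

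Let $H$ be smooth and nondecreasing, with $H(0)=0$ and $H=1$ on $[1/2,\infty)$. Put $\Phi_j=\sum_{i\le j}\omega_i\psi_i$ and
$$\theta_j=H(\Phi_j)-H(\Phi_{j-1})=\omega_j\psi_j\int_0^1H'(\Phi_{j-1}+t\omega_j\psi_j)\,dt .$$
These functions are nonnegative and have the required supports. Their sum is at most $1$ and equals $1$ near $K$.

The cubes $Q^*$ of a given size have bounded overlap. Summing a geometric series, we get $|D^d(\Phi_{j-1}+t\omega_j\psi_j)|\le C\ell_j^{-d}$ for $1\le d\le m$. Consequently
$$|D^d\theta_j|\le C\omega_j\ell_j^{-d}\,1_{(Q^j)^*}\qquad(0\le d\le m).$$

*Step 3. The estimate.* Put $F_j=\omega_j\sum_{d<m}\ell_j^{d-m}|D^dw_j|$. By the Leibniz rule,
$$\sum_{d\le m}\Big|D^d\sum_j\theta_jw_j\Big|\le\sum_j\theta_j|D^mw_j|+C\sum_jF_j1_{(Q^j)^*}.$$
By Lemma 2.1, (3.4) and (2.1), the last sum has $L^p$-norm at most $C\delta(\|h\|_p+|K'|^{1/p})$. For the first sum we use convexity, then (3.3) for the maximal good cubes and (3.1) for the others:
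$$\int\Big(\sum_j\theta_j|D^mw_j|\Big)^p\le\sum_j\int\theta_j|D^mw_j|^p\le3^n|K'|\delta^p+\sum_l\int_{U_l}(lh)^p\le C\delta^p.$$
Since $\delta$ is arbitrary, the theorem is proved. ∎

## 4. Construction and properties of the limit space

Weak convergence of measures is understood in the dual of $C(\overline\Omega)$. By Rellich's theorem, for smooth $\varphi$,
$$z_s\rightharpoonup0\text{ in }X\quad\Longrightarrow\quad D^m(\varphi z_s)-\varphi D^mz_s\to0\text{ in }L^p.\tag{4.1}$$

For $t\in\mathbb N$ consider the seminorms on $X$
$$d_s(v,t)=\inf_{w\in X_s}\big(\|D^m(w-v)\|_p+t\|w-v\|_p\big).$$
For fixed $t$ they are equi-Lipschitz. We pass to a subsequence along which they converge, for all $v$ and $t$, to a limit $d(v,t)$. Put
$$[v]=\sup_td(v,t),\qquad V_0=\{v\in X:[v]<\infty\}.$$
Then $[\,\cdot\,]$ is lower semicontinuous on $X$ and is a seminorm on $V_0$. If $v_s\in X_s$ and $v_s\rightharpoonup v$ along any subsequence, then
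$$[v]\le\liminf\|D^m(v_s-v)\|_p.\tag{4.2}$$

Let $v\in V_0$. Taking almost minimizers for $d_s(v,t_s)$, with $t_s\to\infty$ slowly, we obtain $v_s\in X_s$ with $v_s\rightharpoonup v$ and $\|D^m(v_s-v)\|_p\to[v]$. We call such a sequence *optimal*. Note that $V_0$ is stable under multiplication by smooth matrix-valued functions.

**Lemma 4.1.** *The space $V_0$ is separable for the norm $\|v\|_X+[v]$.*

**Proof.** The set $\{(v,[v]):v\in V_0\}$ is separable in $X\times\mathbb R$. It is therefore enough to show that $v^i\to v$ in $X$ and $[v^i]\to[v]$ imply $[v^i-v]\to0$.

Take optimal sequences, and put $\eta_s=D^m(v_s-v)$ and $\eta_s^i=D^m(v_s^i-v^i)$. By (4.2) and lower semicontinuity,
$$\liminf_s\|\eta_s+\eta_s^i\|_p\ge[v+v^i]\ge2[v]-o(1)\qquad(i\to\infty).$$
Uniform convexity of $L^p$ gives $[v^i-v]\le\limsup_s\|\eta_s^i-\eta_s\|_p\to0$. ∎

**Lemma 4.2.** *For each $v\in V_0$ there is a measure $\nu_v$ such that $|D^m(v_s-v)|^pdx\rightharpoonup\nu_v$ for every optimal sequence. If $v_s'\in X_s$, $v_s'\rightharpoonup v$ and $|D^m(v_s'-v)|^pdx\rightharpoonup\nu$ along a subsequence, then $\nu_v\le\nu$.*

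**Proof.** Let $\nu^0$ be the limit measure of an optimal sequence along a subsequence $S$, and let $\nu$ be obtained along a subsequence of $S$. For smooth $0\le\varphi\le1$, apply (4.2) to $\varphi v_s'+(1-\varphi)v_s$. By (4.1) and convexity,
$$\nu^0(\overline\Omega)=[v]^p\le\int\varphi\,d\nu+\int(1-\varphi)\,d\nu^0.$$
Hence $\nu^0\le\nu$.

Now let $\varphi>0$ be smooth. The sequence $\varphi v_s$ shows that $[\varphi v]^p\le\int\varphi^pd\nu^0$. If $z_s$ is optimal for $\varphi v$, the preceding argument applied to $v_s'=z_s/\varphi$ gives the opposite inequality. Thus $\int\varphi^pd\nu^0=[\varphi v]^p$, so $\nu^0$ depends neither on $S$ nor on the optimal sequence. ∎

Let $v=\sum\varphi_iw_i$ be a finite sum with smooth scalar $\varphi_i$ and $w_i\in V_0$. Lemma 4.2, (4.1) and Minkowski's inequality give
$$\Big(\int\psi\,d\nu_v\Big)^{1/p}\le\sum_i\Big(\int\psi|\varphi_i|^pd\nu_{w_i}\Big)^{1/p}\tag{4.3}$$
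for continuous $\psi\ge0$, and hence for bounded Borel $\psi\ge0$.

Choose a dense subspace $\mathcal E\subset V_0$ which has an at most countable basis $e_1,e_2,\dots$ and is stable under multiplication by polynomial matrices. Let $\mathcal E_l$ be the span of $e_1,\dots,e_l$. We call $w\in\mathcal E$ *rational* if its coordinates are rational.

For $0\le k\le m$ let $Z_k\subset\overline\Omega$ be a Borel $\operatorname{cap}_{m-k}$-null set outside which all the $j^ke_i$ are defined. Put
$$L_k(x)=\{j^kw(x):w\in\mathcal E\}\quad(x\in\overline\Omega\setminus Z_k),\qquad\Omega^+=\{x\in\overline\Omega\setminus Z_0:L_0(x)\ne\{0\}\}.$$
Multiplying by polynomial matrices a function which does not vanish at $x$, we can produce any jet at $x$. Also, the derivatives of a Sobolev function vanish a.e. on its zero set. Hence, after enlarging $Z_m$ by a Lebesgue null set,
$$L_k=\mathcal J_k\ \text{ on }\Omega^+\setminus Z_k,\qquad L_m=\{0\}\ \text{ on }\overline\Omega\setminus(\Omega^+\cup Z_m).\tag{4.4}$$

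Let $Y$ be the set of $v\in X$ such that, for each $k\le m-1$,
$$j^kv(x)\in L_k(x)\quad\text{for }\operatorname{cap}_{m-k}\text{-q.e. }x\in\overline\Omega.\tag{4.5}$$
By (4.4), each $v\in Y$ satisfies (4.5) for $k=m$ as well, since $v=0$ a.e. outside $\Omega^+$.

By (P3), $Y$ is the intersection of the sets $\{v:j^kv\in L_k\ \mu'\text{-a.e.}\}$. Here $k\le m-1$, and $\mu'$ ranges over the finite measures on $\overline\Omega$ which vanish on $\operatorname{cap}_{m-k}$-null sets. These sets are closed by (P1). Since $X$ is separable, countably many pairs $(k_j,\mu_j')$ already give the intersection $Y$.

We define $\mu$ as a convergent series, with positive coefficients, of all the measures $\nu_{e_i}$ and $\mu_j'$. By (4.3) and density, $\nu_v\ll\mu$ for every $v\in V_0$. Put $\rho_v=(d\nu_v/d\mu)^{1/p}$. Differentiation of (4.3) gives
$$\rho_{\sum\varphi_iw_i}\le\sum|\varphi_i|\rho_{w_i}\qquad\mu\text{-a.e.}\tag{4.6}$$

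For $\mu$-a.e. $x$, the map $w\mapsto\rho_w(x)$ on the rational elements thus extends to a seminorm $\rho(x,\cdot)$ on $\mathcal E$. For each $w\in\mathcal E$ we have $\rho(\cdot,w)=\rho_w$ a.e. Apply (4.6) to the multiplier $y\mapsto y_i-c$ with $c$ rational, and let $c\to x_i$. We find that, for $\mu$-a.e. $x$,
$$\rho\big(x,(y_i-x_i)w\big)=0\qquad(w\in\mathcal E,\ i=1,\dots,n).\tag{4.7}$$

Finally, enlarge the sets $Z_k$ so that $Z_0\subset\dots\subset Z_m$ and each $Z_k$ has maximal $\mu$-measure among the Borel $\operatorname{cap}_{m-k}$-null sets. Then the restriction of $\mu$ to $\overline\Omega\setminus Z_k$ vanishes on $\operatorname{cap}_{m-k}$-null sets. Let $k^*(x)$ be the largest $k$ with $x\notin Z_k$. On $Z_0$ we put $k^*=-1$, with the convention $j^{-1}w=0$.

**Lemma 4.3.** *For $\mu$-a.e. $x$, every $w\in\mathcal E$ with $j^{k^*(x)}w(x)=0$ satisfies $\rho(x,w)=0$.*

**Proof.** Let $\mathcal C\subset\mathcal E_l$ be a closed ball with rational centre $w_0$ and rational radius, and let $-1\le k\le m$. Consider the Borel set $E$ of points $x$ such that
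$$k^*(x)=k,\qquad\min_{w\in\mathcal C}|j^kw(x)|=0,\qquad\max_{w\in\mathcal C}\rho(x,w_0-w)<\tfrac12\rho(x,w_0).$$
The points where the assertion fails lie in countably many such sets. It suffices to show that $\mu(K)=0$ for every compact $K\subset E$.

Let $O\supset K$ be open. The family $\{(O,w):w\in\mathcal C\}$ satisfies the hypothesis of Theorem 1.1. For indices at most $k$ this follows from the definition of $E$. For an index $k'>k$ it holds because $K\subset Z_{k'}$. We obtain functions $z=\sum\theta_iw_i$ of arbitrarily small norm in $X$.

By (4.6),
$$\rho_{w_0-z}\le\Big(1-\sum\theta_i\Big)\rho_{w_0}+\sum\theta_i\rho_{w_0-w_i}.$$
The right-hand side is at most $\frac12\rho_{w_0}$ on $K$, and it equals $\rho_{w_0}$ outside $O$. On $O\setminus K$ it is bounded by a function $\gamma\in L^p(\mu)$ depending only on $\mathcal C$. Lower semicontinuity gives
$$[w_0]^p\le[w_0]^p-(1-2^{-p})\int_K\rho_{w_0}^p\,d\mu+\int_{O\setminus K}\gamma^p\,d\mu .$$
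Shrinking $O$ to $K$, we get $\int_K\rho_{w_0}^pd\mu=0$. Since $\rho_{w_0}>0$ a.e. on $K$, we conclude that $\mu(K)=0$. ∎

**Proof of Theorem 1.2.** *Step 1. The jet structure.* By Lemma 4.3, every $\nu_{e_i}$ vanishes on $Z_0$, so $\mu(Z_0)=0$. Put $\Sigma=Z_m\setminus\Omega^+$, and define:

* $k(x)=0$ and $L(x)=\mathbb R^N$ on $\Omega^+$;
* $k(x)=0$ and $L(x)=\{0\}$ on $Z_0\setminus\Omega^+$;
* $k(x)=\min\{k^*(x),m-1\}$ and $L(x)=L_{k(x)}(x)$ elsewhere.

Then (1.4) and (c) hold.

For $\mu$-a.e. $x$, the equality $Jw(x)=0$ with $w\in\mathcal E$ implies $\rho(x,w)=0$. Outside $\Omega^+$ this follows from Lemma 4.3 and (4.4). On $\Omega^+$, by (4.4), a function with $w(x)=0$ has the same jet of order $k^*(x)$ at $x$ as a sum $\sum_i(y_i-x_i)w_i$ with $w_i\in\mathcal E$. So it follows from Lemma 4.3 and (4.7).

Therefore $|Jw(x)|_x=\rho(x,w)$ defines a seminorm on $L(x)$, which is Borel in $x$. On the exceptional null set we take it to be zero.

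Given $v\in V_0$, approximate it in $V_0$ by elements of $\mathcal E$. Their densities $\rho$ converge in $L^p(\mu)$ by (4.6). Along a subsequence their jets converge $\mu$-a.e., by (P1) and (1.4). Hence $V_0\subset V$ and
$$\nu_v=|Jv|_x^p\,\mu\qquad(v\in V_0).\tag{4.8}$$
Assertions (a) and (b) will follow once we show that $V\subset V_0$.

*Step 2. The inclusion $V\subset V_0$.* Let $u\in V$. Outside $\Omega^+$ we have $k(x)\ge k_j$ for $\mu'_j$-a.e. $x$. Together with (4.4), this gives $j^{k_j}u\in L_{k_j}$ $\mu_j'$-a.e. So $u\in Y$, and (4.5) holds for all $k\le m$.

Let $Z\supset Z_0$ be a Borel $\mu$-null set outside which $j^{k^*(x)}u(x)\in L_{k^*(x)}(x)$ and $\rho(x,w)=|Jw(x)|_x$ for all $w\in\mathcal E$. Choose $\delta_l>0$ so small that
$$\gamma=\sum_l\delta_l\sum_{i\le l}\rho(\cdot,e_i)\in L^p(\mu).$$
Cover each $\mathcal E_l$ by closed coordinate cubes of side $\delta_l$, and enumerate all these cubes as $\mathcal C_1,\mathcal C_2,\dots$. If $w,w'\in\mathcal C_j$, then $\rho(x,w-w')\le\gamma(x)$. Put
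$$r_j(x)=\max_{w\in\mathcal C_j}\rho(x,w),\qquad E_j=Z\cup\{x:r_j(x)\le|Ju(x)|_x+\gamma(x)\}.$$
Choose open sets $O_j\supset E_j$ with $\int_{O_j\setminus E_j}r_j^p\,d\mu\le2^{-j}$.

We claim that $\mathcal F=\{(O_j,u-w):w\in\mathcal C_j,\ j\ge1\}$ satisfies the hypothesis of Theorem 1.1 with $K=\overline\Omega$. Points of $Z$ belong to all the $O_j$, so for them it is enough to use (4.5). If $x\notin Z$, choose $w\in\mathcal E$ with the same jet of order $k^*(x)$ as $u$ at $x$, and let $w\in\mathcal C_j$. Then $\rho(x,w)=|Ju(x)|_x$, so $x\in E_j\subset O_j$. Moreover, $k^*(x)\ge k$ outside the $\operatorname{cap}_{m-k}$-null set $Z_k$. This proves the claim.

Theorem 1.1 now yields functions $\sum\theta_iw_i\in V_0$ arbitrarily close to $u$ in $X$. By (4.6) and convexity,
$$\Big[\sum\theta_iw_i\Big]^p\le\int\sum\theta_i\,\rho(x,w_i)^p\,d\mu\le\int(|Ju|_x+\gamma)^p\,d\mu+1.$$
By lower semicontinuity, $[u]<\infty$. ∎

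**Lemma 4.4.** *If $v_t\rightharpoonup v$ in $X$, then $Jv_t\to Jv$ in $\mu$-measure.*

**Proof.** On $\{k=l\}$ the coefficients of $J(v_t-v)$ have the form $G_\kappa*\gamma_t$, with $\kappa=m-l\ge1$ and $\gamma_t\rightharpoonup0$ in $L^p$. By (1.4) and (P4), it suffices to prove convergence in $L^1(\mu')$ for a finite measure with $G_\kappa*\mu'\in L^{p'}$.

Split $G_\kappa=G'+G''$, where $G'=G_\kappa1_{\{|x|<\delta\}}$. Then $G''*\gamma_t\to0$ pointwise and boundedly, while
$$\int|G'*\gamma_t|\,d\mu'\le\|\gamma_t\|_p\|G'*\mu'\|_{p'}.$$
The last norm tends to zero as $\delta\to0$, by dominated convergence. ∎

## 5. Construction of the limit boundary value problem

The lemmas of this section hold along any subsequence of the one in Theorem 1.2.

Call a bounded sequence $\sigma_s$ in $L^{p'}(\Omega;\mathbb M)$ *balanced* if $\int\sigma_s\cdot D^mz_s\,dx\to0$ whenever $z_s\in X_s$ and $z_s\rightharpoonup0$. This is the property that the Convergence Theorem of [11] establishes for the correctors constructed there. Constant sequences are balanced. So are the fluxes of solutions of (1.3) when $f_s$ converges strongly. By (4.1), a balanced sequence satisfies
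$$\int\varphi\,\sigma_s\cdot D^mz_s\,dx\to0\tag{5.1}$$
for all such $z_s$ and all smooth $\varphi$.

We use the following form of Lipschitz truncation. It follows from the pointwise inequalities of [3] and Whitney's extension theorem [19, Chapter VI]. If $y\in W^{m,p}$ and $t>0$, there is $\tilde y$ such that
$$\|\tilde y\|_{W^{m,\infty}}\le Ct,\qquad\tilde y=y\ \text{ a.e. on }\Big\{M\Big(\sum_{d\le m}|D^dy|\Big)\le t\Big\}.$$
The level $t$ will be chosen as in [12].

**Lemma 5.1.** *Let $\sigma_s$ be balanced, let $y_s\rightharpoonup0$ in $X$, and let $\varepsilon>0$. Along a subsequence there are sets $F_s$ with $|F_s|\le\varepsilon$ such that, for every measurable $E\subset\Omega^+\cap\Omega$,*
$$\limsup\Big|\int_{E\setminus F_s}\sigma_s\cdot D^my_s\,dx\Big|\le\varepsilon .$$

**Proof.** The functions $\Gamma_s=M(\sum_{d\le m}|D^dy_s|)$ are bounded in $L^p$, so $\sum_i2^{ip}|\{\Gamma_s>2^i\}|\le C$. Given $\delta>0$, the pigeonhole principle gives $t=2^i\ge1$ and a subsequence along which $t^p|\{\Gamma_s>t\}|\le\delta$.

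Let $\tilde y_s$ be the truncations at level $t$. We may assume that $y_s\to0$ a.e. and that $\tilde y_s\to\tilde y$ locally in $C^{m-1}$. Fatou's lemma gives $|\{\tilde y\ne0\}|\le\delta t^{-p}$. Put $z_s=\tilde y_s-\tilde y$ and $F_s=\Omega\cap\{z_s\ne y_s\}$. Then
$$|F_s|\le2\delta t^{-p},\qquad\int_{F_s}|\sigma_s||D^mz_s|\,dx\le Ct|F_s|^{1/p}\le C\delta^{1/p},$$
and $D^mz_s=D^my_s$ a.e. in $\Omega\setminus F_s$.

We may assume that $\sigma_s\cdot D^mz_s\rightharpoonup\chi$ in $L^{p'}(\Omega)$. Let $w$ be a scalar component of $\varphi e_i$, with $\varphi$ smooth. Take $w_s\in W_0^{m,p}(\Omega_s)$ with $w_s\rightharpoonup w$. Then $w_sz_s\in X_s$, $w_sz_s\rightharpoonup0$, and $D^m(w_sz_s)-wD^mz_s\to0$ in $L^p$. Since $\sigma_s$ is balanced, $\int w\chi\,dx=0$. Hence $\chi=0$ a.e. on $\Omega^+\cap\Omega$, and it suffices to take $\delta$ small. ∎

Suppose that $u_s\in g+X_s$ and $u_s\rightharpoonup u$. Then $v=u-g\in V$. Put
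$$\sigma_s=a(x,D^mu_s),\qquad\sigma=a(x,D^mu),\qquad\pi_s=(\sigma_s-\sigma)\cdot D^m(u_s-u)\ge0.$$
By (1.2) and Young's inequality,
$$|D^m(u_s-u)|^p+|\sigma_s|^{p'}\le C(\pi_s+h_1),\qquad h_1=h_0+|D^mu|^p,\tag{5.2}$$
with $C=C(p,c_1,c_2)$.

**Lemma 5.2.** *If $\sigma_s$ is balanced, then $\pi_s\to0$ in measure and $\sigma_s\rightharpoonup\sigma$ in $L^{p'}(\Omega)$.*

**Proof.** It is enough to show that every subsequence has a further subsequence with these properties. On $\Omega^+$, convergence in measure follows from Lemma 5.1 applied to $\sigma_s-\sigma$ and $u_s-u$.

Let $v_s$ be optimal for $v$. Apply (5.1) to $\sigma_s-\sigma$ and $z_s=u_s-g-v_s$. For smooth $\varphi\ge0$ we get
$$\limsup\int\varphi\pi_s\,dx=\limsup\int\varphi(\sigma_s-\sigma)\cdot D^m(v_s-v)\,dx\le C\Big(\int\varphi^p\,d\nu_v\Big)^{1/p}.$$
By (4.8), $\nu_v$ is carried by $\Omega^+\cup\Sigma$. So $\int_K\pi_s\,dx\to0$ for every compact $K\subset\Omega\setminus(\Omega^+\cup\Sigma)$. Since $|\Sigma|=0$, we conclude that $\pi_s\to0$ in measure on $\Omega$.

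Pass to a subsequence with $\sigma_s\rightharpoonup\bar\sigma$ and $\pi_s\to0$ a.e. By Egorov's theorem, $\pi_s\to0$ uniformly on sets $E$ whose complement in $\Omega$ has arbitrarily small measure. On such a set,
$$\int_E\sigma_s\cdot D^mu_s\,dx\to\int_E\bar\sigma\cdot D^mu\,dx.$$
Thus (1.1) gives $\int_E(\bar\sigma-a(x,\xi))\cdot(D^mu-\xi)\,dx\ge0$ for all $\xi\in L^p(E;\mathbb M)$. Take $\xi=D^mu+t\eta$ and let $t\to0$ from either side. This yields $\bar\sigma=\sigma$ on $E$. ∎

**Lemma 5.3.** *Let $v_s$ be optimal for $v\in V$, and put $\eta_s=D^m(v_s-v)$. Then $|\eta_s|^{p-2}\eta_s$ is balanced, and $\eta_s\to0$ in measure.*

**Proof.** Let $z_s\in X_s$ and $z_s\rightharpoonup0$. By (4.2), along every subsequence and for every real $t$,
$$\liminf\big(\|\eta_s+tD^mz_s\|_p^p-\|\eta_s\|_p^p\big)\ge0.$$
The functional $\|\cdot\|_p^p$ is uniformly differentiable on bounded sets, so the first assertion follows. The second is Lemma 5.2 with $a(\xi)=|\xi|^{p-2}\xi$, $g=-v$ and $u_s=v_s-v$. ∎

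By a *solution sequence* we mean a sequence of solutions of (0.1), (0.2) with $f_s\to f$ in $X^*$ and $u_s\rightharpoonup u$.

**Lemma 5.4.** *For every solution sequence there is a Borel function $\beta(x)\in L(x)$, determined $\mu$-a.e. by $u$ and $f$, such that*
$$\sigma_s\cdot D^m(z_s-z)\,dx\rightharpoonup(\beta\cdot Jz)\,\mu\tag{5.3}$$
*whenever $z_s\in X_s$ and $z_s\rightharpoonup z$. Identity (1.8) holds, and $(\zeta,\beta)=(Jv(x),\beta(x))$ satisfies (1.6) for $\mu$-a.e. $x$, where $v=u-g$.*

**Proof.** Test (1.3) with $\varphi z_s$, where $\varphi$ is smooth. By (4.1) and Lemma 5.2, the left-hand side of (5.3) converges to a measure $\lambda_z$ given by
$$\int\varphi\,d\lambda_z=\langle f,\varphi z\rangle-\int_\Omega\sigma\cdot D^m(\varphi z)\,dx.\tag{5.4}$$
This measure is linear in $z$ and does not depend on $z_s$. Taking $z_s=u_s-g$, we see that $\pi_s\,dx\rightharpoonup\lambda_v\ge0$.

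Now take $z_s$ optimal. By Lemma 5.3, $|D^m(z_s-z)|\rightharpoonup0$ in $L^p$, so the function $h_1$ in (5.2) contributes nothing in the limit. For smooth $\varphi\ge0$, Hölder's inequality gives
$$\Big|\int\varphi\,d\lambda_z\Big|\le C\Big(\int\varphi\,d\lambda_v\Big)^{1/p'}\Big(\int\varphi\,d\nu_z\Big)^{1/p}.\tag{5.5}$$
With $z=v$ this gives $\lambda_v\le C\nu_v$.

For the opposite inequality, let $\eta_s$ be as in Lemma 5.3. Apply (5.1) to $|\eta_s|^{p-2}\eta_s$, and use (5.2) in the same way:
$$\int\varphi\,d\nu_v=\lim\int\varphi|\eta_s|^{p-2}\eta_s\cdot D^m(u_s-u)\,dx\le C\Big(\int\varphi\,d\nu_v\Big)^{1/p'}\Big(\int\varphi\,d\lambda_v\Big)^{1/p}.$$
So $\nu_v\le C\lambda_v$.

By (5.5) and (4.8), $\lambda_z\ll\mu$ and
$$|d\lambda_z/d\mu|\le C|Jv|_x^{p-1}|Jz|_x\qquad\mu\text{-a.e.}$$
For a.e. $x$, this bound and the linearity in $z$ hold simultaneously for all rational $z\in\mathcal E$. Hence the density equals $\beta(x)\cdot Jz(x)$ for a unique $\beta(x)\in L(x)$. This function is Borel and satisfies the second inequality in (1.6).

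By density, $\lambda_z=(\beta\cdot Jz)\mu$ for all $z\in V$. The first inequality in (1.6) is $\nu_v\le C\lambda_v$, and (1.8) is (5.4) with $\varphi=1$. ∎

**Lemma 5.5.** *Let $u_s$ and $u_s'$ be solution sequences along the same subsequence, possibly with different data. Then, with the notation of Lemma 5.4,*
$$(\beta-\beta')\cdot(Jv-Jv')\ge0\qquad\mu\text{-a.e.}$$

**Proof.** Put
$$P_s=(\sigma_s-\sigma_s')\cdot D^m(u_s-u_s')\ge0,\qquad P=(\sigma-\sigma')\cdot D^m(u-u').$$
By (5.3) and Lemma 5.2,
$$P_s\,dx\rightharpoonup P\,dx+\lambda,\qquad\lambda=(\beta-\beta')\cdot J(v-v')\,\mu.$$
The measure $\lambda$ is carried by $\Omega^+\cup\Sigma$. It is nonnegative on $\Sigma$, because $P\,dx+\lambda\ge0$ and $|\Sigma|=0$.

Let $K\subset\Omega^+$ be compact. Apply Lemma 5.1 to $\sigma_s-\sigma_s'$ and $y_s=(u_s-u)-(u_s'-u')$. With all Lebesgue integrals restricted to $\Omega$, we obtain
$$\int_KP\,dx+\lambda(K)\ge\limsup\int_{K\setminus F_s}P_s\,dx\ge\int_KP\,dx-\varepsilon-C\sup_{|F|\le\varepsilon}\|D^m(u-u')\|_{L^p(F)}.$$
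Letting $\varepsilon\to0$ gives $\lambda(K)\ge0$. ∎

**Proof of Theorem 1.3.** *Step 1. A countable family of solutions.* For rational $w\in\mathcal E$ and $t\in\mathbb N$, let $u_s\in X_s$ solve (1.3) with
$$f_s=-t|u_s-w|^{p-2}(u_s-w).$$
This is a coercive monotone problem, and its solutions are bounded in $X$. Choose a subsequence along which all these countably many sequences converge weakly, to limits $u^{w,t}$. By Rellich's theorem they are solution sequences.

Test the equation with $u_s-w_s$, where $w_s$ is optimal for $w$. In the limit we get
$$\|D^mu^{w,t}\|_p^p+t\|u^{w,t}-w\|_p^p\le C,$$
with $C$ independent of $t$. Thus $u^{w,t}\rightharpoonup w$ as $t\to\infty$. By Lemma 4.4, $Ju^{w,t}\to Jw$ $\mu$-a.e. along a sequence of values of $t$.

Enumerate the pairs $(Ju^{w,t},\beta^{w,t})$ given by Lemma 5.4 as $(\zeta_i,\beta_i)$. For $\mu$-a.e. $x$ the following hold:

* the points $\zeta_i(x)$ are dense in $L(x)$;
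* the pairs $(\zeta_i(x),\beta_i(x))$ satisfy (1.6);
* they form a monotone set, by Lemma 5.5.

*Step 2. The operator $B$.* For such $x$ define
$$B(x,\zeta)=\{\beta\in L(x):(\beta-\beta_i(x))\cdot(\zeta-\zeta_i(x))\ge0\ \text{ for all }i\}.$$
Its graph is Borel. It contains the closure $B_0$ of the set of pairs $(\zeta_i(x),\beta_i(x))$, and each of its elements is monotonically related to every element of $B_0$. By density and (1.6), every $\zeta\in L(x)$ is the first component of a pair in $B_0$. In particular $B$ has nonempty values.

Let $(\zeta,\beta)$ and $(\zeta',\beta')$ belong to the graph of $B$. Choose $((\zeta+\zeta')/2,\beta'')\in B_0$. Then
$$(\beta-\beta'')\cdot(\zeta-\zeta')\ge0,\qquad(\beta''-\beta')\cdot(\zeta-\zeta')\ge0.$$
Adding these shows that $B$ is monotone. It is then maximal monotone by its definition.

Let $\beta\in B(x,\zeta)$, $\eta\in L(x)$ and $t>0$. Choose $(\zeta+t\eta,\beta_t)\in B_0$. Then
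$$\beta\cdot\eta\le\beta_t\cdot\eta\le C|\zeta+t\eta|_x^{p-1}|\eta|_x.$$
For $\eta=-\zeta$ and $t<1$ we also get $C\beta\cdot\zeta\ge C\beta_t\cdot\zeta\ge(1-t)^{p-1}|\zeta|_x^p$. Letting $t\to0$ proves (1.6).

*Step 3. Conclusion.* Consider a solution sequence along any further subsequence. Lemmas 5.2 and 5.4 give the convergence of the fluxes and (1.8). Lemma 5.5, applied to this sequence and each sequence of Step 1, gives (1.7). This proves (a).

Let $u$ solve the limit problem. Let $u_s\in g+X_s$ solve (1.3) with
$$f_s=f-|u_s-u|^{p-2}(u_s-u).$$
By (a), each weak cluster point $u'$ solves the limit problem with right-hand side $f-|u'-u|^{p-2}(u'-u)$. Subtract the two limit equations and test with $u'-u\in V$. Monotonicity of $a$ and $B$ gives $\|u'-u\|_p^p\le0$. Hence $u_s\rightharpoonup u$ and $f_s\to f$, which proves (b).

If $a$ is strictly monotone, the same subtraction gives uniqueness. Existence and convergence of the whole sequence then follow from (a). By Lemma 5.2, (5.2) and strict monotonicity, every subsequence has a further subsequence along which $D^mu_s\to D^mu$ a.e. This proves (c).

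Finally, let $a$ be linear. Rational combinations of the sequences of Step 1 are solution sequences, and $\beta$ depends linearly on them by (5.4). So, for a.e. $x$, the closed graph of $B(x,\cdot)$ contains the linear span of the pairs $(\zeta_i(x),\beta_i(x))$. By (1.6) and density, this span is the graph of a monotone linear map on $L(x)$. Such a map is maximal monotone, so it equals $B(x,\cdot)$.

If $u_s^i\rightharpoonup u^i$ denote the sequences of Step 1, then (5.3) gives
$$a\big(x,D^m(u_s^i-u^i)\big)\cdot D^m(u_s^j-u^j)\,dx\rightharpoonup(\beta_i\cdot\zeta_j)\,\mu.$$
Thus symmetry of $a$ implies symmetry of $B$. This proves (d) and completes the proof. ∎
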